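\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ve}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fv}{\mathfrak{v}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Step}[2]{\medskip\noindent\textbf{Step #1} (#2).\ }

\title{Oriented needle decompositions and sharp isoperimetric inequalities in Finsler geometry}
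\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ohta extended the isoperimetric inequalities of L\'evy--Gromov, Bakry--Ledoux, Bayle and E.~Milman to non-reversible Finsler manifolds, at the cost of a factor given by the reversibility constant. He conjectured that this factor is unnecessary. We prove the conjecture for all curvature and diameter bounds and all effective dimensions $N\in(-\infty,1)\cup[n,\infty]$. The reversibility constant may be infinite, and completeness is weakened to geodesic convexity. The proof uses the direction in which mass moves along the needles. We also determine the equality cases of the L\'evy--Gromov and Bakry--Ledoux inequalities. Finally, on forward complete manifolds, we derive the sharp second order differential inequality for the isoperimetric profile from needle decompositions, which answers another question of Ohta.
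\medskip

\noindent
{\it Mathematics Subject Classification}: 53C60, 49Q20
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

If a weighted Riemannian manifold of unit mass satisfies $\Ric_N\ge K$ and has diameter at most $D$, then its isoperimetric profile is bounded below by a model profile $\cI_{K,N,D}$. This statement collects theorems of L\'evy--Gromov \cite[Appendix~C]{Gr}, Bakry--Ledoux \cite{BL}, Bayle \cite{Bay} and E.~Milman \cite{Mi1,Mi2}. Klartag \cite{Kl} deduced it from a \emph{needle decomposition}, which cuts the manifold into geodesics inheriting the curvature bound. Cavalletti and Mondino \cite{CM} carried the method to a class of metric measure spaces that contains reversible Finsler manifolds.

Ohta \cite{Oneedle} then treated non-reversible Finsler manifolds $(M,F,\fm)$ of dimension $n$. Assuming forward and backward completeness and $N\in(-\infty,0]\cup[n,\infty]$, he obtained
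\begin{equation}\label{eq:Ohta}
\cI_{(M,F,\fm)}\ge\Lambda^{-1}\cI_{K,N,D},\qquad
\Lambda:=\sup_{v\in TM\setminus0}\frac{F(-v)}{F(v)}.
\end{equation}
He conjectured that $\Lambda^{-1}$ can be removed \cite{Osurvey,Osemi}. In \cite{Osemi} he confirmed this for $K>0$ and $N=D=\infty$ by a semigroup method, with auxiliary hypotheses when $M$ is non-compact. To our knowledge the conjecture has remained open otherwise, in particular in the L\'evy--Gromov case; see the recent account in \cite{Kr}. For spaces of infinite measure with Euclidean volume growth, a different sharp inequality is due to Manini \cite{Man}.

The purpose of this article is to prove the conjecture. Let us describe where $\Lambda$ comes from and how we avoid it. The trace of a set $A$ on a needle has right and left endpoints. Enlarging $A$ across a left endpoint means moving against the needle, and the speed of that motion is controlled only by $\Lambda$. However, the needles come from transporting $A$ to its complement, so mass crosses every point of a needle in the forward direction. We show that this sign condition forces the right endpoints alone to carry the sharp amount of boundary measure.

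\emph{Throughout, $(M,F)$ is a connected $\cC^\infty$-Finsler manifold of dimension $n\ge1$ without boundary, and $\fm$ is a positive $\cC^\infty$-measure with $\fm(M)=1$. We assume that $M$ is geodesically convex, that is, every ordered pair of points is joined by a minimal geodesic.} This holds if $M$ is forward complete or backward complete, and it also allows convex domains. We call $N$ \emph{admissible} if $N\in(-\infty,1)\cup[n,\infty]$ and $N\ne1$, and we put $1/(N-1):=0$ for $N=\infty$.

A function $\varphi$ is \emph{$1$-Lipschitz} if $\varphi(y)-\varphi(x)\le d(x,y)$ for all $x,y$. A \emph{needle} of $\varphi$ is a unit speed geodesic $\gamma$, defined on an open interval, which satisfies $\varphi(\gamma(t))=t$ and is maximal with this property. Distinct needles are disjoint (Lemma~\ref{lm:concat}). We denote their union by $M_\varphi$, and the needle through $q\in M_\varphi$ by $\gamma_q:I_q\to M$.

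\begin{theorem}[Oriented needle decompositions]\label{th:needle}
\mbox{}
\begin{enumerate}[{\rm (i)}]
\item Let $\varphi$ be $1$-Lipschitz. There are a Borel set $Q\subset M_\varphi$ meeting each needle exactly once, a finite measure $\fv$ on $Q$, and a Borel function $(q,t)\mapsto\rho_q(t)$ such that
\begin{equation}\label{eq:disint}
\int_{M_\varphi}f\,d\fm=\int_Q\int_{I_q}f\big(\gamma_q(t)\big)\rho_q(t)\,dt\,\fv(dq)
\end{equation}
for all Borel $f\ge0$. For $\fv$-almost every $q$, the function $\rho_q$ is a positive $\cC^\infty$ probability density on $I_q$, and for every admissible $N$ it satisfies
\begin{equation}\label{eq:Riccati}
(\log\rho_q)''+\frac{((\log\rho_q)')^2}{N-1}+\Ric_N(\dot\gamma_q)\le0.
\end{equation}
\item Let $A\subset M$ be a Borel set with $\fm(A)=\theta\in(0,1)$. Then $\varphi$ can be chosen so that $\fm(M_\varphi)=1$ and, for $\fv$-almost every $q$, the \emph{flux}
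\[ g_q(t):=\int_{I_q\cap(-\infty,t)}\big(\chi_A(\gamma_q(s))-\theta\big)\rho_q(s)\,ds \]
satisfies $g_q(t)\ge0$ for all $t$, and $g_q(\infty)=0$.
\end{enumerate}
\end{theorem}

We next fix the notation for the isoperimetric problem. Put $B^+(A,r):=\{y\mid\inf_{x\in A}d(x,y)<r\}$ and, for Borel sets $A$,
\[ \fm^+(A):=\liminf_{\ve\downarrow0}\frac{\fm(B^+(A,\ve))-\fm(A)}{\ve},\qquad
\cI_{(M,F,\fm)}(\theta):=\inf_{\fm(A)=\theta}\fm^+(A). \]
Let $\cF_{K,N,D}$ be the set of positive $\cC^\infty$ probability densities $\rho$, defined on open intervals of length at most $D$, such that
\begin{equation}\label{eq:1D}
(\log\rho)''+\frac{((\log\rho)')^2}{N-1}+K\le0.
\end{equation}
Densities are extended by zero, and $G_\rho(t):=\int_{-\infty}^t\rho\,ds$. The model profile is
\begin{equation}\label{eq:model}
\cI_{K,N,D}(\theta):=\inf\{\rho(t)\mid\rho\in\cF_{K,N,D},\ G_\rho(t)=\theta\},\qquad\theta\in(0,1),
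\end{equation}
with value $0$ at $\theta=0,1$. If $D=\infty$ or $N\notin(0,1)$, this is the profile computed explicitly by Milman and used in \eqref{eq:Ohta}; see \cite[Theorem~1.2]{Mi2}, which includes the case of intervals.

\begin{theorem}[Sharp isoperimetric inequality]\label{th:isop}
Assume $\Ric_N\ge K$ and $\diam M:=\sup_{x,y}d(x,y)\le D$, where $K\in\R$, $N$ is admissible and $D\in(0,\infty]$. Then
\[ \cI_{(M,F,\fm)}(\theta)\ge\cI_{K,N,D}(\theta)\qquad\text{for all }\theta\in[0,1]. \]
\end{theorem}

The bound is optimal for all values of the parameters, since the weighted intervals in \eqref{eq:model} satisfy the hypotheses. For $N\in[n,\infty]$ it is optimal in each dimension $n\ge2$, already for weighted Riemannian manifolds \cite{Mi1}. The range of $N$ is that of the Riemannian theorem, which does not extend to $N\in[1,n)$ (see \cite{Mi2}).

When $K>0$ and $N\in(1,\infty]$, there is a single model density $\rho_*$. If $N<\infty$, it is proportional to $\sin^{N-1}(\pi t/\ell)$ on $(0,\ell)$, where $\ell:=\pi\sqrt{(N-1)/K}$. If $N=\infty$, it is $\sqrt{K/(2\pi)}\,\e^{-Kt^2/2}$ on $\R$. With $\Phi:=G_{\rho_*}$ we have $\cI_{K,N,\infty}=\rho_*\circ\Phi^{-1}$.

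\begin{theorem}[Rigidity]\label{th:rigid}
Assume $\Ric_N\ge K>0$ with $N\in[n,\infty]$, $N\ne1$.
\begin{enumerate}[{\rm (i)}]
\item Suppose $\fm(A)=\theta\in(0,1)$ and $\fm^+(A)=\cI_{K,N,\infty}(\theta)$. Then there is a $1$-Lipschitz function $\varphi$ such that $\varphi_\sharp\fm=\rho_*\,dt$ and $A=\{\varphi<\Phi^{-1}(\theta)\}$ up to a null set. Conversely, if $\varphi$ is $1$-Lipschitz and $\varphi_\sharp\fm=\rho_*\,dt$, then all the sets $\{\varphi<t\}$ attain equality.
\item Let $N<\infty$ and let $M$ be forward complete. Then $\cI_{(M,F,\fm)}(\theta)=\cI_{K,N,\infty}(\theta)$ for some $\theta\in(0,1)$ if and only if $\diam M=\ell$. In that case equality holds for all $\theta$, we have $N=n$, and $M$ is homeomorphic to the $n$-sphere. The functions in {\rm(i)} are then exactly the $d(p,\cdot)$ with $\max d(p,\cdot)=\ell$, so the extremal sets are forward balls up to null sets.
\item Let $N=\infty$, let $M$ be forward and backward complete, and let $A$ be as in {\rm(i)}. Then $\varphi$ can be taken of class $\cC^1$, with a gradient flow that is a homeomorphism $\R\times\varphi^{-1}(0)\to M$ and identifies $\fm$ with the product of $\rho_*\,dt$ and a probability measure.
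\end{enumerate}
\end{theorem}

Part (ii) settles the rigidity question raised in \cite[\S8(E)]{Oneedle}, there for reversible spaces. For Riemannian and RCD spaces see \cite{CM}, and for the reversible case of (iii) see Mai \cite{Mai}. The consequences of maximal diameter used in (ii) are known (see \cite{YH}).

In the Riemannian case the L\'evy--Gromov inequality is refined by a differential inequality for the profile itself \cite{BP,Bay}, whose classical proof needs the regularity of isoperimetric regions. Ohta asked in \cite[\S8(B)]{Oneedle} whether it holds on Finsler manifolds, and whether it can be obtained from needle decompositions. Both answers are affirmative.

\begin{theorem}[Concavity of the isoperimetric profile]\label{th:concave}
Let $n\ge2$, let $M$ be forward complete, and assume $\Ric_N\ge K$ with $K\in\R$ and $N$ admissible. Then $\cI:=\cI_{(M,F,\fm)}$ is positive, finite and continuous on $(0,1)$, and
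\begin{equation}\label{eq:visc}
\cI\,\cI''+\frac{(\cI')^2}{N-1}+K\le0
\end{equation}
in the viscosity sense: the inequality holds at $\theta$ for every $\cC^2$-function touching $\cI$ from below at $\theta$. In particular, for $N\in(-\infty,0)\cup[n,\infty)$,
\begin{equation}\label{eq:distr}
\big(\cI^{N/(N-1)}\big)''\le-\frac{KN}{N-1}\,\cI^{(2-N)/(N-1)}
\end{equation}
in the sense of distributions, and $\cI$ is concave on $(0,1)$ if $\Ric_\infty\ge0$.
\end{theorem}

Several ingredients are borrowed. Under the hypotheses of \eqref{eq:Ohta}, Theorem~\ref{th:needle}(i) with locally Lipschitz densities is in \cite{Oneedle}, and so is the identity $g_q(\infty)=0$ under a moment condition. To remove these hypotheses we adapt Klartag's construction \cite{Kl}, which builds on \cite{EG,FM}. The ratio $g_q/\rho_q$ is the transport density of $L^1$-optimal transport \cite{EG}, and its sign is a familiar feature of that theory. Manini \cite{Man} used the orientation of the rays to eliminate $\Lambda$ in the limit in his rigidity theorem. The new point in Theorem~\ref{th:isop} is to combine the sign with a sharp pointwise upper bound on the transport density. For Theorem~\ref{th:concave}, the idea of replacing regularity theory by comparison along parallel sets appears in \cite{APPS} for non-collapsed RCD spaces. Our argument is different, in that it works with sets minimizing the measure of an $r$-neighborhood for fixed $r>0$.

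After the preliminaries in \S\ref{sc:prel}, we prove Theorems~\ref{th:needle}--\ref{th:concave} in \S\S\ref{sc:needle}--\ref{sc:concave}, in this order. Some remaining questions are listed in \S\ref{sc:prob}.

\section{Preliminaries}\label{sc:prel}

\subsection{Finsler geometry}

Our references are \cite{BCS,Sh,Oint}. The function $F$ is smooth on $TM\setminus0$ and positively $1$-homogeneous, and the fiberwise Hessian $g_v$ of $F^2/2$ at $v\ne0$ is positive definite. The distance $d(x,y)$ is the infimum of the lengths of curves from $x$ to $y$. It is locally comparable to the Euclidean distance of any chart, and a unit speed curve realizing it is a geodesic. If $M$ is forward complete, then forward balls are relatively compact.

We write $d(A,x):=\inf_{z\in A}d(z,x)$ and $d(x,A):=\inf_{z\in A}d(x,z)$. The functions $d(A,\cdot)$ and $-d(\cdot,A)$ are $1$-Lipschitz. The dual norm is $F^*$, and $\nabla u$ is the Legendre transform of $du$. A $1$-Lipschitz function $\varphi$ satisfies $F^*(d\varphi)\le1$ wherever it is differentiable. Moreover, with $V(t):=\fm(\{\varphi<t\})$,
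\begin{equation}\label{eq:level}
B^+(\{\varphi<t\},r)\subset\{\varphi<t+r\},\qquad\text{hence}\qquad\fm^+(\{\varphi<t\})\le V'(t)
\end{equation}
whenever $V'(t)$ exists.

Along a unit speed geodesic $\eta$, write $\fm=\e^{-\psi(t)}\vol_{g_{\dot\eta(t)}}$ at $\eta(t)$. The \emph{weighted Ricci curvature} is
\[ \Ric_N(\dot\eta):=\Ric(\dot\eta)+\psi''-\frac{(\psi')^2}{N-n}, \]
and $\Ric_n$, $\Ric_\infty$ are its limits as $N\downarrow n$, $N\to\infty$. The condition $\Ric_N\ge K$ refers to unit vectors. If $W$ is a local unit vector field whose integral curves are geodesics, then $\Ric(W)$ equals the Ricci curvature of the Riemannian metric $g_W$ in the direction $W$ \cite[\S6.2]{Sh}.

\subsection{Two comparison lemmas}

The \emph{unit normal} of a regular level set of a function $u$ is $\nu:=\nabla u/F(\nabla u)$. The first lemma is the Finsler form of the Heintze--Karcher computation in \cite[\S2]{Mi2}.

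\begin{lemma}\label{lm:HK}
Let $\Sigma$ be a smooth hypersurface with unit normal $\nu$, and let $E(y,\cdot)$ be the geodesic with initial velocity $\nu(y)$. Fix $y\in\Sigma$ and suppose that $dE$ is invertible at $(y,t)$ for all $t$ in an open interval. Then, on this interval, the Jacobian $\rho(t)$ of $E$ at $(y,t)$ with respect to $\fm$ satisfies \eqref{eq:Riccati} along $E(y,\cdot)$ for every admissible $N$.
\end{lemma}

\begin{proof}
Near $E(y,t)$, let $\tau$ be the second component of the local inverse of $E$, and put $W:=\del_tE$. By the first variation formula, $d\tau=g_W(W,\cdot)$. Thus $W$ is the gradient of $\tau$ for $g_W$, and it has unit length. Let $b$ be the $g_W$-Laplacian of $\tau$ along $E(y,\cdot)$, and put $a:=\psi'$. Then $H:=(\log\rho)'=b-a$.

If $n=1$, then $b=0$ and \eqref{eq:Riccati} is an identity. If $n\ge2$, the Riemannian Riccati inequality gives $b'+b^2/(n-1)+\Ric(W)\le0$. For admissible $N\ne n,\infty$ we obtain
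\[ -H'-\frac{H^2}{N-1}-\Ric_N(W)\ge\frac{a^2}{N-n}+\frac{b^2}{n-1}-\frac{(b-a)^2}{N-1}
=\frac{((n-1)a+(N-n)b)^2}{(N-n)(n-1)(N-1)}, \]
which is non-negative. The cases $N=n,\infty$ follow by taking limits.
\end{proof}

\begin{lemma}\label{lm:ODE}
On an interval, let $\rho>0$ satisfy \eqref{eq:1D} and let $j>0$ satisfy it with equality. If $(\rho/j)'(t_0)\ge0$, then $\rho/j$ is non-decreasing to the left of $t_0$. If $(\rho/j)'(t_0)\le0$, then $\rho/j$ is non-increasing to the right of $t_0$.
\end{lemma}

\begin{proof}
Put $H:=(\log\rho)'$ and $\beta:=(\log j)'$. Then $(H-\beta)'\le-(H+\beta)(H-\beta)/(N-1)$. Hence $(H-\beta)\exp\big(\int(H+\beta)/(N-1)\,dt\big)$ is non-increasing.
\end{proof}

\section{Construction of needle decompositions}\label{sc:needle}

In \S\ref{ssc:needles} and \S\ref{ssc:disint} we fix a $1$-Lipschitz function $\varphi$ and put
\[ \Gamma_\varphi:=\{(x,y)\in M\times M\mid\varphi(y)-\varphi(x)=d(x,y)\}. \]

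\subsection{Needles}\label{ssc:needles}

\begin{lemma}\label{lm:concat}
Let $(x,y)\in\Gamma_\varphi$ with $x\ne y$, and let $\eta$ be a minimal geodesic from $x$ to $y$. Then the interior of $\eta$ is part of a needle, and any needle containing $x$ or $y$ is this needle. In particular, distinct needles are disjoint, and if $x,y\in M_\varphi$ then $x$ and $y$ lie on the same needle.
\end{lemma}

\begin{proof}
The function $\varphi$ grows at unit rate along $\eta$, which gives the first claim. Any piecewise smooth unit speed curve along which $\varphi$ grows at unit rate is minimizing, so it is a geodesic. Apply this to $\eta$ preceded by a piece of a needle through $x$, or followed by a piece of a needle through $y$. Disjointness follows by taking $y$ slightly ahead of $x$ on one of two needles through $x$.
\end{proof}

Let $C$ be a closed coordinate ball. Take $\delta>0$ so small that every unit speed geodesic $\eta$ with $\eta(0)\in C$ is defined on $[-\delta,\delta]$, and that $d$ is smooth near $(\eta(-\delta),\eta(0))$ and $(\eta(0),\eta(\delta))$. Over all such $\eta$, define the \emph{block}
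\[ X=X(C,\delta):=\{\eta(0)\mid\varphi(\eta(\delta))-\varphi(\eta(-\delta))=2\delta\}. \]
It is a compact subset of $M_\varphi$, and countably many blocks cover $M_\varphi$.

\begin{lemma}\label{lm:Whitney}
At each point of a block $X$, the function $\varphi$ is differentiable and $\nabla\varphi$ is the velocity of the needle. There is a $\cC^{1,1}$-function $u$ on the chart with $u=\varphi$ and $du=d\varphi$ on $X$. In particular, $\nabla\varphi$ is Lipschitz on $X$.
\end{lemma}

\begin{proof}
For $x=\eta(0)\in X$ and any $y$,
\[ \delta-d(y,\eta(\delta))\le\varphi(y)-\varphi(x)\le d(\eta(-\delta),y)-\delta. \]
The two bounds are smooth near $x$ and vanish at $x$. Hence they have a common differential $\alpha_x$ there, and $d\varphi(x)=\alpha_x$. Since $\alpha_x(\dot\eta(0))=1$ and $F^*(\alpha_x)\le1$, we have $\nabla\varphi(x)=\dot\eta(0)$. By compactness there is $L$ such that, in the chart,
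\[ |\varphi(y)-\varphi(x)-\alpha_x(y-x)|\le L|y-x|^2 \]
for all $x\in X$ and all $y$ within a fixed distance of $x$. For nearby $x,x'\in X$, apply this to the pairs $(x,x')$, $(x,y)$ and $(x',y)$, where $|y-x'|=|x-x'|$. This gives $|\alpha_x-\alpha_{x'}|\le6L|x-x'|$. These two estimates are the hypotheses of Whitney's $\cC^{1,1}$ extension theorem \cite[Chapter~VI, Theorem~4]{St}, which provides $u$.
\end{proof}

\subsection{Disintegration}\label{ssc:disint}

Fix a countable cover of $M_\varphi$ by blocks $X$, and list the sets $X\cap\varphi^{-1}(c)$ with rational $c$ as $Y_1,Y_2,\dots$. Let $c_i$ be the value of $\varphi$ on $Y_i$. By Lemma~\ref{lm:Whitney}, $Y_i$ lies in the $\cC^{1,1}$-hypersurface $\Sigma_i:=\{u=c_i,\ du\ne0\}$. The unit normal $\nu_i$ of $\Sigma_i$ is locally Lipschitz and equals $\nabla\varphi$ on $Y_i$. We give $\Sigma_i$ the Hausdorff measure $\cH^{n-1}$ of the chart. Let $E_i(y,\cdot)$ be the geodesic whose velocity at time $c_i$ is $\nu_i(y)$. The map $E_i$ is defined and locally Lipschitz on an open subset of $\Sigma_i\times\R$.

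Each needle meets some $Y_i$, and meets every $Y_i$ at most once. Let $Q_i$ consist of the points of $Y_i$ whose needles miss $Y_1,\dots,Y_{i-1}$, and put $Q:=\bigsqcup_iQ_i$. By Lemma~\ref{lm:concat}, the needle through $x$ meets $Y_k$ if and only if $(x,y)$ or $(y,x)$ belongs to $\Gamma_\varphi$ for some $y\in Y_k$. This is a closed condition on $x$, so each $Q_i$ is Borel. Consider the Borel sets
\[ \Omega_i':=\{(q,t)\mid q\in Q_i,\ \varphi(E_i(q,t))=t\},\qquad
\Omega_i:=\Omega_i'\cap E_i^{-1}(M_\varphi). \]
Again by Lemma~\ref{lm:concat}, we have $\Omega_i=\{(q,t)\mid q\in Q_i,\ t\in I_q\}$, and $(q,t)\in\Omega_i'\setminus\Omega_i$ forces $t\in\del I_q$. The maps $E_i$ therefore combine to a Borel bijection $\bigsqcup_i\Omega_i\to M_\varphi$, whose inverse is then Borel as well.

\begin{lemma}\label{lm:ends}
Almost every $x$ such that $(x,y)$ or $(y,x)$ lies in $\Gamma_\varphi$ for some $y\ne x$ belongs to $M_\varphi$.
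\end{lemma}

\begin{proof}
If such an $x$ is not in $M_\varphi$, it is an endpoint of a needle, so $x\in E_i(\Omega_i'\setminus\Omega_i)$ for some $i$. The set $\Omega_i'\setminus\Omega_i$ has at most two points over each $q$, so it is null by Fubini's theorem. Its image under a locally Lipschitz map is null.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:needle}(i)]
Let $J_i$ be the Jacobian of $E_i$ with respect to $\cH^{n-1}\otimes dt$ and $\fm$. The area formula gives
\[ \int_{M_\varphi}f\,d\fm=\sum_i\int_{Q_i}\int_{I_q}f\big(\gamma_q(t)\big)J_i(q,t)\,dt\,\cH^{n-1}(dq). \]
It suffices to show that $J_i(q,\cdot)$ is positive and smooth on $I_q$ and satisfies \eqref{eq:Riccati}, for almost every $q\in Q_i$. Indeed, $\kappa(q):=\int_{I_q}J_i(q,t)\,dt$ is then positive and finite almost everywhere, and we take $\rho_q:=J_i(q,\cdot)/\kappa(q)$ and $\fv:=\kappa\,\cH^{n-1}$ on $Q_i$.

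Write $\Sigma_i$ locally as the graph of a $\cC^{1,1}$-function $h$. For rational $a<b$, put $Q_i^{a,b}:=\{q\in Q_i\mid[a,b]\subset I_q\}$. Almost every $q\in Q_i$ is a point where $dh$ is differentiable, and is a density point of each set $Q_i^{a,b}$ containing it. Fix such a $q$. The map $E_i$ is a smooth function of $(z,h(z),dh(z),t)$. Hence it is differentiable along $\{q\}\times I_q$, with the same differential as the corresponding map for the graph of the second order Taylor polynomial of $h$. By Lemma~\ref{lm:HK}, it remains to check that $dE_i$ is invertible at $(q,t)$ for every $t\in I_q$.

Choose rational $a,b\in I_q$ with $c_i,t\in(a,b)$. For $q'\in Q_i^{a,b}$ near $q$, the points $E_i(q',t)$ all lie in one block. The point $q'$ is recovered from the vector $\nabla\varphi(E_i(q',t))$ by the geodesic flow for time $c_i-t$. Thus Lemma~\ref{lm:Whitney} gives a constant $L'$ such that, in charts,
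\[ |q'-q|\le L'|E_i(q',t)-E_i(q,t)|. \]
We also have $\varphi(E_i(q',t))=t$. Since $q$ is a density point, such points $q'$ approach $q$ from every tangent direction. It follows that $dE_i$ maps $T_q\Sigma_i$ injectively into $\ker d\varphi$. As $d\varphi(\del_tE_i)=1$, the map $dE_i$ is invertible.
\end{proof}

\subsection{Orientation}

To avoid a moment condition we use a limiting argument in the manner of McCann \cite{Mc}.

\begin{lemma}\label{lm:coupling}
For any Borel probability measures $\mu_0,\mu_1$ on $M$, there are a $1$-Lipschitz function $\varphi$ and a coupling $\pi$ of $\mu_0$ and $\mu_1$ with $\supp\pi\subset\Gamma_\varphi$.
\end{lemma}

\begin{proof}
Suppose first that the measures have finite supports $\{x_i\}$ and $\{y_j\}$. Linear programming duality gives a coupling $\pi$ and numbers $a_i,b_j$ such that $b_j-a_i\le d(x_i,y_j)$, with equality on $\supp\pi$. The function $\varphi:=\min_i\{a_i+d(x_i,\cdot)\}$ is $1$-Lipschitz and satisfies $\varphi(x_i)\le a_i$ and $\varphi(y_j)\ge b_j$. Hence $\supp\pi\subset\Gamma_\varphi$.

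In general, approximate $\mu_0,\mu_1$ weakly by finitely supported measures. Take the corresponding $\varphi_k,\pi_k$, with $\varphi_k$ vanishing at a fixed point. By the theorems of Arzel\`a--Ascoli and Prokhorov, along a subsequence $\varphi_k\to\varphi$ locally uniformly and $\pi_k\to\pi$ weakly, where $\pi$ couples $\mu_0$ and $\mu_1$. Every point of $\supp\pi$ is a limit of points of $\supp\pi_k\subset\Gamma_{\varphi_k}$, so it lies in $\Gamma_\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:needle}(ii)]
Apply Lemma~\ref{lm:coupling} to $\mu_0:=\theta^{-1}\fm|_A$ and $\mu_1:=(1-\theta)^{-1}\fm|_{M\setminus A}$. Then $\pi$-almost every pair $(x,y)$ has $x\ne y$. By Lemmas~\ref{lm:ends} and \ref{lm:concat}, $x$ and $y$ lie on the same needle, and $\varphi(x)<\varphi(y)$. In particular $\fm(M_\varphi)=1$.

For a Borel set $Q'\subset Q$ and $t\in\R\cup\{\infty\}$, put $Z:=\{\gamma_q(s)\mid q\in Q',\ s\in I_q,\ s<t\}$. For $\pi$-almost every $(x,y)$, the condition $y\in Z$ implies $x\in Z$, and the two are equivalent if $t=\infty$. Since $(\chi_A-\theta)\fm=\theta(1-\theta)(\mu_0-\mu_1)$, we get
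\[ \int_{Q'}g_q(t)\,\fv(dq)=\theta(1-\theta)\{\mu_0(Z)-\mu_1(Z)\}\ge0, \]
with equality for $t=\infty$. We conclude by varying $Q'$, letting $t$ run over the rationals and $\infty$, and using the continuity of $g_q$.
\end{proof}

\section{Isoperimetric inequalities}\label{sc:isop}

\subsection{Proof of Theorem~\ref{th:isop}}\label{ssc:isop}

The only property of the class $\cF_{K,N,D}$ that we need is its stability under restriction to subintervals.

\begin{lemma}\label{lm:tent}
Let $\rho\in\cF_{K,N,D}$ and $\theta\in(0,1)$. For every $t$ in the domain of $\rho$,
\[ \rho(t)\ge\cI_{K,N,D}(\theta)\min\left\{\frac{G_\rho(t)}{\theta},\frac{1-G_\rho(t)}{1-\theta}\right\}. \]
\end{lemma}

\begin{proof}
Let $a\in(0,1]$ be the minimum on the right. If $G_\rho(t)\le\theta$, restrict $\rho/a$ to the interval $\{0<G_\rho<a\}$. Otherwise restrict it to $\{1-a<G_\rho<1\}$. In both cases we obtain a member of $\cF_{K,N,D}$ whose distribution function equals $\theta$ at $t$. Hence $\rho(t)/a\ge\cI_{K,N,D}(\theta)$.
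\end{proof}

Fix a Borel set $A$ with $\fm(A)=\theta\in(0,1)$, and take the decomposition of Theorem~\ref{th:needle}(ii). Then $\fv(Q)=1$. Since $d(\gamma_q(s),\gamma_q(t))=t-s$ for $s<t$, each $I_q$ has length at most $D$. Thus $\rho_q\in\cF_{K,N,D}$ for almost every $q$. We write $G_q:=G_{\rho_q}$ and $\mu_q:=(\gamma_q)_\sharp(\rho_q\,dt)$.

\Step{1}{Upper bound for the flux}
We have $\chi_A-\theta\le1-\theta$, and $g_q(t)$ is also the integral of $\theta-\chi_A\le\theta$ over the part of the needle after $t$. Therefore
\begin{equation}\label{eq:flux}
0\le g_q\le\min\{(1-\theta)G_q,\ \theta(1-G_q)\}.
\end{equation}
Let $c_q$ be the largest constant such that
\begin{equation}\label{eq:cq}
c_q\,g_q\le\theta(1-\theta)\rho_q\qquad\text{on }I_q.
\end{equation}
It is finite because $g_q'\ne0$ almost everywhere. It is measurable in $q$, because \eqref{eq:cq} can be tested at rational points. Lemma~\ref{lm:tent} and \eqref{eq:flux} give
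\begin{equation}\label{eq:cqI}
c_q\ge\cI_{K,N,D}(\theta).
\end{equation}

\Step{2}{Integration by parts}
Let $u:M\to\R$ be bounded and locally Lipschitz. For almost every $q$, it is differentiable at almost every point of $\gamma_q$. At such points $(u\circ\gamma_q)'\le F^*(du)$, since $F(\dot\gamma_q)=1$. The flux tends to $0$ at both ends of $I_q$. Integrating by parts on compact intervals exhausting $I_q$, and using $g_q\ge0$, we obtain
\[ \int_M(\theta-\chi_A)u\,d\mu_q=-\int_{I_q}g_q'\cdot(u\circ\gamma_q)\,dt\le\int_{I_q}g_q\cdot F^*(du)\circ\gamma_q\,dt. \]
Thanks to the sign of $g_q$, no lower bound for $(u\circ\gamma_q)'$ was needed. Such a bound would have involved $F(-\dot\gamma_q)$. By \eqref{eq:cq},
\begin{equation}\label{eq:needleineq}
c_q\int_M(\theta-\chi_A)u\,d\mu_q\le\theta(1-\theta)\int_MF^*(du)\,d\mu_q.
\end{equation}

\Step{3}{Conclusion}
We may assume $\fm^+(A)<\infty$, and then $\fm(\overline A\setminus A)=0$. Put $u_\ve:=\min\{1,d(A,\cdot)/\ve\}$. Its differential vanishes almost everywhere on $\{u_\ve=0\}\cup\{u_\ve=1\}$, so
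\[ \int_MF^*(du_\ve)\,d\fm\le\frac{\fm(B^+(A,\ve)\setminus A)}{\ve}. \]
Moreover $(\theta-\chi_A)u_\ve=\theta u_\ve$. For almost every $q$, the integral $\int_Mu_\ve\,d\mu_q$ increases to $\mu_q(M\setminus A)=1-\theta$ as $\ve\downarrow0$. Integrate \eqref{eq:needleineq} in $q$ and use monotone convergence to get
\begin{equation}\label{eq:main}
\fm^+(A)\ge\int_Qc_q\,\fv(dq)\ge\cI_{K,N,D}(\theta).
\end{equation}
This proves Theorem~\ref{th:isop}. \hfill$\square$

\begin{remark}
From \eqref{eq:cqI} and \eqref{eq:needleineq} we also obtain, for all bounded locally Lipschitz $u$,
\[ \cI_{K,N,D}(\theta)\int_M(\theta-\chi_A)u\,d\fm\le\theta(1-\theta)\int_MF^*(du)\,d\fm. \]
Letting $u\to\chi_{M\setminus A}$ in $L^1$ shows that Theorem~\ref{th:isop} remains true when $\fm^+$ is replaced by the perimeter used in \cite{Man}.
\end{remark}

\subsection{The positively curved case}

Let $K>0$ and $N\in(1,\infty]$, and put $\cI_*:=\rho_*\circ\Phi^{-1}$, with $\cI_*(0)=\cI_*(1)=0$. The density $\rho_*$ satisfies \eqref{eq:1D} with equality, and $(\log\rho_*)'$ is a decreasing bijection from the domain of $\rho_*$ onto $\R$. Since $\cI_*'=(\log\rho_*)'\circ\Phi^{-1}$, the function $\cI_*$ is strictly concave on $[0,1]$. Consequently, for fixed $\theta\in(0,1)$,
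\begin{equation}\label{eq:Xi}
\Xi(\tau):=\frac{\min\{(1-\theta)\tau,\ \theta(1-\tau)\}}{\cI_*(\tau)}
\end{equation}
is strictly increasing on $(0,\theta]$ and strictly decreasing on $[\theta,1)$. The following facts are well known, and we include the short proof.

\begin{lemma}\label{lm:model}
We have $\cI_{K,N,\infty}=\cI_*$. If $\rho\in\cF_{K,N,\infty}$, $G_\rho(t)=\theta\in(0,1)$ and $\rho(t)=\cI_*(\theta)$, then $\rho$ is a translate of $\rho_*$. If $N<\infty$ and $D<\ell$, then $\cI_{K,N,D}>\cI_*$ on $(0,1)$.
\end{lemma}

\begin{proof}
Let $\rho\in\cF_{K,N,\infty}$ have domain $I$, and let $G_\rho(t)=\theta$. After a translation, $(\log\rho)'(t)=(\log\rho_*)'(t)$. Put $c:=\rho(t)/\rho_*(t)$ and $\tau:=\Phi(t)$. By Lemma~\ref{lm:ODE}, $\rho\le c\rho_*$ on the common domain. This domain is all of $I$, because $\rho_*$ vanishes at its finite endpoints. Integrating on each side of $t$ gives $\theta\le c\tau$ and $1-\theta\le c(1-\tau)$. Hence
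\[ \rho(t)=c\,\cI_*(\tau)\ge\frac{\theta(1-\theta)}{\Xi(\tau)}\ge\frac{\theta(1-\theta)}{\Xi(\theta)}=\cI_*(\theta), \]
and $\rho_*$ attains this bound. If equality holds, then $\tau=\theta$ and $c=1$, so $\rho=\rho_*$. If $\rho(t)\to\cI_*(\theta)$ along a sequence of densities, then $\tau\to\theta$ and $c\to1$. As $1\le c\int_I\rho_*\,ds$, the length of $I$ then tends to $\ell$ when $N<\infty$.
\end{proof}

\begin{corollary}[L\'evy--Gromov and Bakry--Ledoux inequalities]
Assume $\Ric_N\ge K>0$ with $N\in[n,\infty]$, $N\ne1$. If $\fm(A)=\Phi(t)\in(0,1)$, then
\[ \fm^+(A)\ge\rho_*(t),\qquad\fm(B^+(A,r))\ge\Phi(t+r)\quad\text{for all }r>0. \]
\end{corollary}

\begin{proof}
The first inequality is Theorem~\ref{th:isop}. By \eqref{eq:level}, the non-decreasing function $V(r):=\fm(B^+(A,r))$ satisfies $V'\ge\cI_*(V)$ almost everywhere. Hence $(\Phi^{-1}\circ V)'\ge1$ almost everywhere on $\{V<1\}$, and the second inequality follows.
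\end{proof}

\section{Rigidity}\label{sc:rigid}

\begin{proof}[Proof of Theorem~\ref{th:rigid}]
(i) The converse statement follows from \eqref{eq:level} and Theorem~\ref{th:isop}. Suppose that $\fm^+(A)=\cI_*(\theta)$, and use the notation of \S\ref{ssc:isop} with $D=\infty$. By \eqref{eq:cqI} and \eqref{eq:main}, $c_q=\cI_*(\theta)$ for almost every $q$. This means that $\sup_{I_q}g_q/\rho_q=\Xi(\theta)$.

On the other hand, \eqref{eq:flux} and $\rho_q\ge\cI_*(G_q)$ give $g_q/\rho_q\le\Xi(G_q)$. By the monotonicity properties of $\Xi$, the supremum is attained at $t_q:=G_q^{-1}(\theta)$, and there
\[ g_q(t_q)=\theta(1-\theta),\qquad\rho_q(t_q)=\cI_*(\theta). \]
The first equality says that $\gamma_q^{-1}(A)=I_q\cap(-\infty,t_q)$ up to a null set. By Lemma~\ref{lm:model}, the second gives $\rho_q=\rho_*(\cdot-a_q)$ with $a_q:=t_q-\Phi^{-1}(\theta)$.

It remains to show that $a_q$ does not depend on $q$. The function $V(t):=\fm(\{\varphi<t\})=\int_Q\Phi(t-a_q)\,\fv(dq)$ is of class $\cC^1$. Theorem~\ref{th:isop}, \eqref{eq:level} and Jensen's inequality yield
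\[ \cI_*(V(t))\le V'(t)=\int_Q\cI_*\big(\Phi(t-a_q)\big)\,\fv(dq)\le\cI_*(V(t)). \]
By strict concavity, for almost every $q$ we have $\Phi(t-a_q)=V(t)$ at all rational $t$. So $a_q$ is almost everywhere constant. Subtracting this constant from $\varphi$ proves (i).

(ii) By the Bonnet--Myers and Bishop--Gromov theorems \cite[Theorem~7.3]{Oint}, applied to $F$ and its reverse, $M$ is compact, $\diam M\le\ell$, and
\begin{equation}\label{eq:BG}
\fm(\{d(p,\cdot)<r\})\ge\Phi(r),\qquad\fm(\{d(\cdot,p)<r\})\ge\Phi(r)
\end{equation}
for all $p\in M$ and $r\in(0,\ell)$. If $\diam M<\ell$, then $\cI_{(M,F,\fm)}>\cI_*$ on $(0,1)$ by Theorem~\ref{th:isop} and Lemma~\ref{lm:model}.

Suppose that $d(p,p')=\ell$. The sets $\{d(p,\cdot)<r\}$ and $\{d(\cdot,p')<\ell-r\}$ are disjoint, and $\Phi(r)+\Phi(\ell-r)=1$. By \eqref{eq:BG} their measures are exactly $\Phi(r)$ and $1-\Phi(r)$. Thus $d(p,\cdot)$ pushes $\fm$ forward to $\rho_*\,dt$, and (i) gives equality for every $\theta$. Comparing the orders $r^n$ and $r^N$ as $r\downarrow0$ gives $N=n$. Moreover,
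\begin{equation}\label{eq:poles}
d(p,x)+d(x,p')=\ell\qquad\text{for all }x\in M,
\end{equation}
since otherwise a neighborhood of $x$ would miss both sets for a suitable $r$. It follows that every unit speed geodesic from $p$ is minimizing up to time $\ell$, when it reaches $p'$. Hence $\exp_p$ induces a homeomorphism onto $M$ from the closed ball of radius $\ell$ with its boundary collapsed to a point.

Finally, let $\varphi$ be $1$-Lipschitz with $\varphi_\sharp\fm=\rho_*\,dt$. Its range is $[0,\ell]$. Choose $p,p'$ with $\varphi(p)=0$ and $\varphi(p')=\ell$. Then $d(p,p')=\ell$ and $\ell-d(\cdot,p')\le\varphi\le d(p,\cdot)$. By \eqref{eq:poles}, $\varphi=d(p,\cdot)$.

(iii) For the function $\varphi$ constructed in (i), almost every point lies on a needle with domain $\R$. By completeness, limits of such needles are again needles with domain $\R$, so this holds at every point. Lemma~\ref{lm:Whitney} then shows that $\varphi$ is $\cC^1$ and $\nabla\varphi$ is locally Lipschitz. Its flow is therefore a homeomorphism $\R\times\varphi^{-1}(0)\to M$. The product structure of $\fm$ is \eqref{eq:disint} with $\rho_q=\rho_*$.
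\end{proof}

\begin{remark}
Equality does not force reversibility. Let $W$ be a Killing field on the round unit sphere with $w:=\max|W|<1$. Let $F$ be the Randers metric whose unit balls are the round ones translated by $W$, and let $\fm$ be the normalized round measure. Then $\Ric_n\equiv n-1$ and $\diam M=\pi$ (see \cite{BRS,YH}), so forward balls attain equality. Here $\Lambda=(1+w)/(1-w)$ can be arbitrarily large.
\end{remark}

\section{Concavity of the isoperimetric profile}\label{sc:concave}

In this section we assume the hypotheses of Theorem~\ref{th:concave} and write $\cI:=\cI_{(M,F,\fm)}$.

\subsection{Approximate profiles}

The continuity argument in the next lemma goes back to Gallot \cite{Ga}.

\begin{lemma}\label{lm:cont}
The function $\cI$ is positive, finite and continuous on $(0,1)$.
\end{lemma}

\begin{proof}
Let $\fm(A)=\theta\in[\delta,1-\delta]$ and $\fm^+(A)<\infty$. Below, $c$ and $C$ depend only on $\delta$ and $(M,F,\fm)$. Take a relatively compact connected smooth domain of measure greater than $1-\delta/2$. The $L^1$-Poincar\'e inequality on this domain, applied to the functions $u_\ve$ of \S\ref{ssc:isop}, gives $\fm^+(A)\ge c>0$.

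Next take finitely many closed coordinate cubes whose union has measure greater than $1-\delta/2$, and cut each into $k^n$ equal subcubes. Some subcube meets $A$ in measure at least $ck^{-n}$, and some subcube meets $M\setminus A$ in measure at least $ck^{-n}$. Let $U$ be a concentric cube inside one of these two. By adjusting the size of $U$, we can give $A':=A\setminus U$ or $A':=A\cup U$ any measure $\theta'$ with $|\theta'-\theta|\le ck^{-n}$. In both cases
\[ B^+(A',\ve)\setminus A'\subset\big(B^+(A,\ve)\setminus A\big)\cup B^+(\del U,\ve), \]
so $\fm^+(A')\le\fm^+(A)+Ck^{1-n}$. Hence $\cI(\theta')\le\cI(\theta)+Ck^{1-n}$. Applying \eqref{eq:level} to a distance function shows that $\cI$ is finite somewhere in $(0,1)$. Since $n\ge2$, finiteness and continuity on $(0,1)$ follow.
\end{proof}

For $r>0$ and $\theta\in(0,1)$, define
\[ \cV_r(\theta):=\inf\{\fm(B^+(A,r))\mid\fm(A)\ge\theta\},\qquad\cI_r(\theta):=\frac{\cV_r(\theta)-\theta}{r}. \]

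\begin{lemma}\label{lm:Ir}
The infimum defining $\cV_r$ is attained, and $\cI_r$ is lower semi-continuous. Moreover,
\begin{equation}\label{eq:Ir}
\liminf_{r\downarrow0}\cI_r(\theta)\le\cI(\theta),\qquad\cI_r(\theta)\ge\inf_{[\theta,\,\theta+r\cI_r(\theta)]}\cI.
\end{equation}
\end{lemma}

\begin{proof}
Let $\fm(A_k)\ge\theta_k\to\theta$. Along a subsequence, $\min\{d(A_k,\cdot),r\}$ converges pointwise to a $1$-Lipschitz function $u$. Put $A:=\{u=0\}$. Then
\[ A\supset\limsup_kA_k,\qquad B^+(A,r)\subset\{u<r\}\subset\liminf_kB^+(A_k,r). \]
As $\fm$ is finite, Fatou's lemma gives $\fm(A)\ge\theta$ and $\fm(B^+(A,r))\le\liminf_k\fm(B^+(A_k,r))$. This proves the first two claims.

The first inequality in \eqref{eq:Ir} is immediate from the definitions. For the second, let $A$ attain $\cV_r(\theta)$. On $(0,r]$, the non-decreasing function $V(t):=\fm(B^+(A,t))$ takes values in $[\theta,\cV_r(\theta)]$. By \eqref{eq:level} it satisfies $V'\ge\cI(V)$ almost everywhere, and we integrate this over $(0,r)$.
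\end{proof}

\subsection{Variation along needles}

\begin{proposition}\label{pr:key}
For every $L>0$ there are $r_0,C>0$, depending only on $K$, $N$ and $L$, with the following property. Let $r<r_0$ and $\theta\in(0,1)$ satisfy $\cV_r(\theta)<1$. Let $\zeta$ be a $\cC^2$-function such that $|\zeta'(\theta)|\le L$ and $\cI_r-\zeta$ has a local minimum at $\theta$. Then there is a number $P_0$ such that
\[ \cI(\theta)\le P_0\le(1+Cr)\cI_r(\theta),\qquad P_0\,\zeta''(\theta)+\frac{\zeta'(\theta)^2}{N-1}+K\le Cr. \]
\end{proposition}

\begin{proof}
The function $\xi(\tau):=\cV_r(\theta)+\tau-\theta+r\{\zeta(\tau)-\zeta(\theta)\}$ touches $\cV_r$ from below at $\theta$. Put $\lambda:=\xi'(\theta)=1+r\zeta'(\theta)$, which is positive if $r_0L<1$.

\Step{1}{The guiding function}
Let $A_0$ attain $\cV_r(\theta)$, and put
\[ A^*:=M\setminus B^+(A_0,r),\qquad A:=\{x\mid d(x,A^*)\ge r\}. \]
These sets are closed and nonempty. We have $A\supset A_0$ and $B^+(A,r)=M\setminus A^*$. Also $\fm(A)=\theta$, for otherwise $\cV_r$ would be constant just to the right of $\theta$, contrary to $\lambda>0$. Define
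\[ \varphi:=r-d(\cdot,A^*)\ \text{ on }A,\qquad\varphi:=d(A,\cdot)\ \text{ on }M\setminus A. \]
Both expressions are $1$-Lipschitz and vanish on $\del A$. Splitting a minimal geodesic at a point of $\del A$ shows that $\varphi$ is $1$-Lipschitz. We have $\{\varphi\le0\}=A$ and $\{\varphi<r\}=B^+(A,r)$. We record two further properties.

\begin{enumerate}[(a)]
\item If $x\in A$, then there is $y$ with $(x,y)\in\Gamma_\varphi$ and $\varphi(y)=r$. Indeed, by forward completeness we may take $y\in A^*$ with $d(x,y)=d(x,A^*)$.
\item If $0<\delta<\varphi(x)$ and $\{z\mid d(z,x)\le\delta\}$ is compact, then there is $z$ with $(z,x)\in\Gamma_\varphi$ and $d(z,x)=\delta$. To see this, take $y_k\in A$ with $d(y_k,x)\to\varphi(x)$. On a minimal geodesic from $y_k$ to $x$, take the point $z_k$ with $d(z_k,x)=\delta$. Any limit point $z$ of $(z_k)$ satisfies $\varphi(z)\le\varphi(x)-\delta$.
\end{enumerate}

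By Lemma~\ref{lm:ends}, these properties give $\fm(M_\varphi)=1$. Apply Theorem~\ref{th:needle}(i) and put
\[ P(t):=\int_Q\rho_q(t)\,\fv(dq),\qquad V(t):=\fm(\{\varphi<t\})=\int_{-\infty}^tP\,ds,\qquad P_0:=P(0). \]
Then $V(0)=\theta$ and $V(r)=\cV_r(\theta)$. Let $Q_0:=\{q\in Q\mid0\in I_q\}$. By (a), only the needles in $Q_0$ contribute to $P(t)$ for $t\le0$.

\Step{2}{First variation}
We claim that
\begin{equation}\label{eq:first}
\rho_q(r)\ge\lambda\rho_q(0)\qquad\text{for almost every }q\in Q_0.
\end{equation}
In particular $r\in I_q$ for these $q$. Suppose that the claim fails. By inner regularity there is a compact set $Y\subset M_\varphi\cap\{\varphi=0\}$ such that $Q_Y:=\{q\in Q_0\mid\gamma_q(0)\in Y\}$ has positive measure and $\rho_q(r)<\lambda\rho_q(0)$ on $Q_Y$. For $\ve\in(0,r)$, put
\[ A_\ve:=A\cup\{d(Y,\cdot)\le\ve\},\qquad Z_\ve:=B^+(Y,r+\ve)\cap\{\varphi\ge r\}. \]
Then $B^+(A_\ve,r)\subset B^+(A,r)\cup Z_\ve$, and $\fm(A_\ve)\to\theta$ as $\ve\downarrow0$. Hence
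\[ \fm(Z_\ve)\ge\xi(\fm(A_\ve))-\xi(\theta)=(\lambda+o(1))\,\fm(A_\ve\setminus A). \]
The set $A_\ve\setminus A$ contains $\gamma_q((0,\ve])$ for every $q\in Q_Y$. So Fatou's lemma gives
\begin{equation}\label{eq:lower}
\liminf_{\ve\downarrow0}\frac{\fm(Z_\ve)}{\ve}\ge\lambda\int_{Q_Y}\rho_q(0)\,\fv(dq).
\end{equation}

We now estimate $\fm(Z_\ve)$ from above. Since $r\le\varphi<r+\ve$ on $Z_\ve$, we have
\[ \frac{\fm(Z_\ve)}{\ve}=\int_Qk_\ve\,d\fv,\qquad
k_\ve(q):=\frac1\ve\int_{I_q\cap[r,r+\ve)}\chi_{Z_\ve}\big(\gamma_q(t)\big)\rho_q(t)\,dt. \]
The closure $Y'$ of $B^+(Y,2r)$ is compact. Choose $\delta\in(0,r/3)$ such that $Y'':=\{d(\cdot,Y')\le3\delta\}$ is compact, and choose $K'>0$ with $\Ric_{n+1}\ge-K'$ over $Y''$. Suppose that $\gamma_q(t)\in Z_\ve$. By (b) and Lemma~\ref{lm:concat}, $(t-3\delta,t]\subset I_q$, and $\gamma_q$ maps this interval into $Y''$. On it, $H:=(\log\rho_q)'$ satisfies $H'\le K'-H^2/n$ by \eqref{eq:Riccati}. Therefore
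\[ H\le L':=\sqrt{nK'}\coth\big(\delta\sqrt{K'/n}\big)\qquad\text{on }[t-2\delta,t]. \]
Since $\rho_q$ has integral $1$, it follows that $\rho_q(t)\le\e^{2\delta L'}/(2\delta)$. Thus the functions $k_\ve$ are uniformly bounded, and so is $\rho_q(r)$ on $Q_Y$.

If $k_\ve(q)>0$ for arbitrarily small $\ve$, then the above shows that $r\in I_q$, and by continuity $d(Y,\gamma_q(r))\le r$. So $(y,\gamma_q(r))\in\Gamma_\varphi$ for some $y\in Y$. Both points lie in $M_\varphi$, and Lemma~\ref{lm:concat} gives $q\in Q_Y$. Hence $\limsup_{\ve\downarrow0}k_\ve(q)\le\chi_{Q_Y}(q)\rho_q(r)$, and
\[ \limsup_{\ve\downarrow0}\frac{\fm(Z_\ve)}{\ve}\le\int_{Q_Y}\rho_q(r)\,\fv(dq)<\lambda\int_{Q_Y}\rho_q(0)\,\fv(dq). \]
This contradicts \eqref{eq:lower}, and \eqref{eq:first} is proved.

\Step{3}{Comparison}
In the rest of the proof, the constants in $O(\cdot)$ depend only on $K,N,L$. For small $r_0$ there is a function $j>0$ on $[-r,r]$ which satisfies \eqref{eq:1D} with equality and has
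\begin{equation}\label{eq:j}
j(0)=1,\qquad j(r)=\lambda,\qquad\beta:=(\log j)'=\zeta'(\theta)+O(r).
\end{equation}
Indeed, the solutions of $\beta'=-K-\beta^2/(N-1)$ with $|\beta(0)|\le L+1$ exist on $[-r,r]$ and satisfy $\beta=\beta(0)+O(r)$. Since $r^{-1}\log\lambda=\zeta'(\theta)+O(r)$, the intermediate value theorem gives one with $\int_0^r\beta\,dt=\log\lambda$.

Let $q\in Q_0$ satisfy \eqref{eq:first}, so that $(\rho_q/j)(r)\ge(\rho_q/j)(0)$. Then $(\rho_q/j)'\ge0$ somewhere in $(0,r)$, and Lemma~\ref{lm:ODE} gives $\rho_q\le\rho_q(0)j$ on $[-r,0]$. By the same lemma, for each $t\in(0,r)$ the ratio $\rho_q/j$ is non-decreasing on $[0,t]$ or non-increasing on $[t,r]$. Hence $\rho_q\ge\rho_q(0)j$ on $[0,r]$. Integrating over $Q_0$, we obtain
\begin{equation}\label{eq:Pj}
P\le P_0\,j\ \text{ on }[-r,0],\qquad P\ge P_0\,j\ \text{ on }[0,r].
\end{equation}

Since $\int_0^rP\,dt=r\cI_r(\theta)$, the second inequality gives $P_0\le(1+O(r))\cI_r(\theta)$. The first inequality and Fatou's lemma give $P(t)\to P_0$ as $t\uparrow0$. By \eqref{eq:level}, $P\ge\cI(V)$ almost everywhere. Lemma~\ref{lm:cont} then yields $P_0\ge\cI(\theta)>0$.

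\Step{4}{Second variation}
Put $R(t):=j(t+r)/j(t)$ for $t\in[-r,0]$. By \eqref{eq:Pj}, $P(t+r)\ge R(t)P(t)$. For $s<0$ close to $0$, \eqref{eq:level} gives $\xi(V(s))\le\cV_r(V(s))\le V(s+r)$, while $\xi(V(0))=V(r)$. Therefore
\[ \int_s^0\xi'(V(t))P(t)\,dt=\xi(V(0))-\xi(V(s))\ge\int_s^0P(t+r)\,dt\ge\int_s^0R(t)P(t)\,dt. \]
As $R(0)=\lambda=\xi'(\theta)$, we have
\[ \xi'(V(t))-R(t)=\{\xi''(\theta)P_0-R'(0)\}\,t+o(t)\qquad\text{as }t\uparrow0. \]
Since $t<0$ and $P(t)\to P_0>0$, it follows that $\xi''(\theta)P_0\le R'(0)$. Finally, $\xi''=r\zeta''$, and by \eqref{eq:j}
\[ R'(0)=\lambda\{\beta(r)-\beta(0)\}=-r\left\{K+\frac{\zeta'(\theta)^2}{N-1}+O(r)\right\}. \]
Dividing by $r$ completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{th:concave}}

Let $\zeta$ touch $\cI$ from below at $\theta_0\in(0,1)$. After subtracting $(\theta-\theta_0)^4$ from $\zeta$, we may assume that $\zeta<\cI$ on $J\setminus\{\theta_0\}$ for a compact interval $J\subset(0,1)$ centered at $\theta_0$. By Lemma~\ref{lm:Ir} there are $r_k\downarrow0$ with $\limsup_k\cI_{r_k}(\theta_0)\le\cI(\theta_0)$, and there are minimum points $\theta_k$ of $\cI_{r_k}-\zeta$ on $J$. Then
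\[ \limsup_{k\to\infty}\{\cI_{r_k}(\theta_k)-\zeta(\theta_k)\}\le0. \]
In particular $\cI_{r_k}(\theta_k)$ is bounded. The second inequality in \eqref{eq:Ir} and the continuity of $\cI$ give $\cI_{r_k}(\theta_k)\ge\cI(\theta_k)-o(1)$. Hence $\theta_k\to\theta_0$ and $\cI_{r_k}(\theta_k)\to\cI(\theta_0)$. Also $\cV_{r_k}(\theta_k)\to\theta_0<1$.

Proposition~\ref{pr:key} thus applies at $\theta_k$ for large $k$, and the resulting numbers $P_0$ converge to $\cI(\theta_0)$. In the limit,
\[ \cI(\theta_0)\zeta''(\theta_0)+\frac{\zeta'(\theta_0)^2}{N-1}+K\le0, \]
which is \eqref{eq:visc}.

If $N\in(-\infty,0)\cup[n,\infty)$, the increasing change of variable $y=\cI^{N/(N-1)}$ turns \eqref{eq:visc} into \eqref{eq:distr} in the viscosity sense. For continuous $y$ and $f$, the viscosity inequality $y''\le f$ means that $y$ minus a second primitive of $f$ is concave. So it holds in the sense of distributions as well. For $K=0$ and $N=\infty$, \eqref{eq:visc} reads $\cI''\le0$. \hfill$\square$

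\section{Further problems}\label{sc:prob}

\begin{enumerate}[(A)]
\item \emph{Non-smooth asymmetric spaces.} The argument of \S\ref{ssc:isop} needs little beyond an oriented needle decomposition. We have not constructed one for asymmetric metric measure spaces with the curvature-dimension condition (see \cite[\S8(C)]{Oneedle}).

\item \emph{Concavity without completeness.} Forward completeness enters the proof of Proposition~\ref{pr:key} through property (a) and the compactness of $Y'$. We do not know whether Theorem~\ref{th:concave} holds on all geodesically convex manifolds.

\item \emph{Stability.} By \eqref{eq:main}, the isoperimetric deficit of $A$ bounds the average of $c_q-\cI_{K,N,D}(\theta)$ over the needles. It would be interesting to turn this into a quantitative form of Theorem~\ref{th:rigid} with constants independent of $\Lambda$.
\end{enumerate}

\end{document}
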